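\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\expe{{\rm e}}
\def\iunit{{\rm i}}
\def\intd{{\rm d}}
\def\qhat{{\hat q}}
\def\Z{\mathbb{Z}}
\def\P{\mathcal{P}}
\def\qpr#1#2{\left(#1;#2\right)_{\infty}}

\title[Error bounds via an elliptic function]{Error Bounds for $q$-Borel--Laplace Resummations via an Elliptic Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Meikle and Olde Daalhuis recently obtained explicit error bounds for three resummations of the divergent solution of a second-order linear $q$-difference equation. We give a short proof of their theorem, based on a single inequality for the discrete resummation. That resummation is an elliptic function of its free parameter. A reflection of the parameter gives the discrete bound, and integration over a period gives the two continuous bounds. For the theta kernel, the constant improves to one that stays bounded as $q\to0$.
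\end{abstract}

\section{Introduction}\label{S:intro}

A divergent solution of a linear $q$-difference equation can be resummed with a Gaussian kernel, with a theta kernel, or by a discrete sum. For second-order equations, Meikle and Olde Daalhuis \cite[Theorem~7.1]{MO2026} bound the error made when any of these resummations is replaced by a truncation of the series. They expand the remainder in $q$-hyperterminant functions, and then estimate those functions separately for each resummation. Here we obtain all three bounds from one estimate, without hyperterminants.

\subsection{Notation}
Throughout, $0<q<1$, $h=-\ln q$, $\qhat=\expe^{-2\pi^2/h}$ and $\qpr{a}{q}=\prod_{n\ge0}(1-aq^n)$. By Jacobi's triple product,
\begin{equation}\label{theta}
 \theta_q(t)=\sum_{n\in\Z}q^{\binom n2}t^n=\qpr{q}{q}\qpr{-t}{q}\qpr{-q/t}{q}.
\end{equation}
The zeros of $\theta_q$ are simple and form the set $-q^\Z$. Also $\theta_q(q/t)=\theta_q(t)$ and
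\begin{equation}\label{shift}
 \frac1{\theta_q(q^nt)}=\frac{q^{\binom n2}t^n}{\theta_q(t)},\qquad n\in\Z.
\end{equation}
The two kernels, of which the first lives on the Riemann surface of $\ln t$, are
\[
 \kappa_E(t)=\frac1{\sqrt{2\pi h}}\exp\left(-\frac{\ln^2(t/\sqrt q)}{2h}\right),\qquad
 \kappa_\theta(t)=\frac1{h\,\theta_q(t)}.
\]
For $e=E,\theta$, put $\P_e=h\,\theta_q\kappa_e$. Then $\P_\theta=1$ and, for all complex $x$,
\begin{equation}\label{Jacobi}
 \P_E(q^x)=\sqrt{\frac h{2\pi}}\sum_{n\in\Z}\expe^{-\frac h2\left(x+n-\frac12\right)^2}
 =\sum_{n\in\Z}(-1)^n\qhat^{n^2}\expe^{2\pi\iunit nx}.
\end{equation}
The second equality is Poisson summation for a Gaussian, that is, Jacobi's imaginary transformation \cite[\S21.51]{WW}. Thus both $\P_e$ are $q$-periodic and positive on $(0,\infty)$, and
\begin{equation}\label{mean}
 \int_0^1\P_e(q^x/z)\,\intd x=1\qquad\text{for every }z\neq0.
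\end{equation}

\subsection{The equation and its resummations}
Let $a(z)=\sum a_nz^n$ and $b(z)=\sum b_nz^n$ converge near the origin, with $a_0=b_0=1$. The equation
\begin{equation}\label{main}
 zy(zq^{-2})+a(z)y(zq^{-1})-b(z)y(z)=0
\end{equation}
has a unique formal solution $\hat y(z)=\sum_{n\ge0}c_nq^{-\binom n2}(-qz)^n$ with $c_0=1$. Its $q$-Borel transform $B_q(t)=\sum_{n\ge0}c_n(-qt)^n$ extends meromorphically to $\mathbb C$ (Lemma~\ref{L:Borel}). The resummations are
\begin{equation}\label{sums}
 y_e(z)=\int_0^\infty B_q(t)\,\kappa_e(t/z)\frac{\intd t}t\quad(e=E,\theta),\qquad
 y_\lambda(z)=\sum_{n\in\Z}\frac{B_q(q^n\lambda)}{\theta_q(q^n\lambda/z)},
\end{equation}
and for integers $N\ge0$ their remainders are
\[
 R_{N,e}(z)=y_e(z)-\sum_{n=0}^{N-1}c_nq^{-\binom n2}(-qz)^n,\qquad e=E,\theta,\lambda.
\]

The bounds are expressed through two further series. Let $u(z)=\sum d_nz^n$ be the formal solution with $d_0=1$ of
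\begin{equation}\label{ueq}
 u(zq^{-2})=a(z)u(zq^{-1})+qzb(z)u(z),
\end{equation}
and define
\begin{equation}\label{alpha}
 \beta(z)=\prod_{j\ge1}b(q^jz),\qquad \frac{\beta(qz)}{u(z)u(qz)}=\sum_{n\ge0}\alpha_nz^n.
\end{equation}
We fix any positive constants $M$ and $D$ with
\begin{equation}\label{MD}
 \sum_{m=0}^\ell\left|d_m\alpha_{\ell-m}\right|\le MD^\ell\qquad\text{for all }\ell\ge0.
\end{equation}
Such constants exist (\S\ref{S:Borel}). We always take $0<|z|<q/D$, and write
\[
 \Phi_N(z)=M|z|^N\left(q^{-\frac12N(N-3)}\qpr{-Dq^{-2}}{q}+\frac{(D/q)^N}{1-|z|D/q}\right).
\]

\subsection{Main results}\leavevmode

\emph{(i) The error bounds.} Theorem~\ref{T:main} states that $|R_{N,e}(z)|\le C\,\Phi_N(z)$ for $|\arg z|<\pi$. Its hypotheses are those of \cite[Theorem~7.1]{MO2026}. So are its constants $C$, with one exception. For $e=\theta$ and $|\arg z|>\frac12\pi$, the factor
\begin{equation}\label{improve}
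 \frac{1+\sqrt{\qhat}}{\left(1-\sqrt{\qhat}\right)\qpr{\qhat^2}{\qhat^2}^3}
 \qquad\text{is replaced by}\qquad 1+\sqrt{\qhat}.
\end{equation}
The former is unbounded as $q\to0$, and the latter is less than $2$.

\emph{(ii) Differences and connection formulas.} The elliptic function used in the proof also gives the formulas of \cite{MO2026} for $y_\theta-y_\lambda$, for $y_\theta-y_E$ and for the Stokes phenomenon. They come from the evaluation of one residue (\S\ref{S:diff}), and are not needed for (i).

\subsection{Related work and organisation}
The Wronskian reduction, the series \eqref{Borel} and the idea of rotating a contour by $|\arg z|-\frac12\pi$ come from \cite{MO2026}. We prove all that we use from that paper. Meromorphic dependence on $\lambda$ is a theme of Ramis, Sauloy and Zhang \cite{RSZ}. The averaging formula \eqref{average} is due to Di Vizio and Zhang \cite[Theorem~4.14]{DZ} for $e=\theta$, and appears in \cite{MO2025} for $e=E$. For the Borel transform $1/(1+t)$, the discrete sum is essentially Zwegers' $\mu$-function \cite{GW,ST}, and the reflection in Lemma~\ref{L:elliptic} is his symmetry $\mu(u,v)=\mu(v,u)$ \cite[Proposition~1.4]{Zw}. The identity \cite[(A.2)]{MO2026} plays the corresponding role for hyperterminants.

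Our contribution is to apply the reflection and the averaging to the remainder itself, and to compare $\theta_q$ on a complex ray with its own values on the positive axis. This dispenses with the hyperterminant expansion of the remainder, the partial fraction expansion of $1/\theta_q$, the Fourier expansion of $1/\P_E$, and the moments of the continuous kernels.

We compute $B_q$ in \S\ref{S:Borel} and estimate $y_\lambda$ in \S\ref{S:discrete}. The theorem follows in \S\ref{S:bounds}, with the help of one inequality from Appendix~\ref{App}. The differences are treated in \S\ref{S:diff}.

\section{The \texorpdfstring{$q$}{q}-Borel transform}\label{S:Borel}

Equation \eqref{ueq} is equivalent to
\[
 d_n=\frac{q^{2n}}{1-q^n}\sum_{k=0}^{n-1}d_k\left(q^{-k}a_{n-k}+qb_{n-k-1}\right),\qquad n\ge1.
\]
Choose $\rho>0$ with $\sum_{j\ge1}(|a_j|+|b_{j-1}|)\rho^j\le1-q$. Then $|d_n|\rho^n\le1$ by induction. Hence $u$ and the series in \eqref{alpha} converge near the origin, and \eqref{MD} can be satisfied.

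\begin{lemma}\label{L:Borel}
The function $B_q$ is meromorphic in $\mathbb C$, and
\begin{equation}\label{Borel}
 B_q(t)=\sum_{\ell=0}^\infty\sum_{m=0}^\ell d_m\alpha_{\ell-m}\,
 q^{\frac12\ell(\ell-3)+m}\,\frac{t^\ell}{1+q^{m+1}t}.
\end{equation}
\end{lemma}

\begin{proof}
We compute with formal power series. By \eqref{main} and \eqref{ueq}, the series
\[
 W(z)=\hat y(z)u(z/q)+qz\,\hat y(z/q)u(z)
\]
satisfies $W(z/q)=b(z)W(z)$ and $W(0)=1$. These conditions determine its coefficients, so $W=\beta$. For $v=\hat y/u$, this says that
\[
 v(qz)+q^2zv(z)=\sum_{n\ge0}\alpha_nz^n.
\]
The $q$-Borel transform is the map $z^n\mapsto q^{\binom n2}t^n$. If it takes $v(z)$ to $V(t)$, then it takes $z^mv(z)$ to $q^{\binom m2}t^mV(q^mt)$. Hence $(1+q^2t)V(qt)=A(t)$, where $A(t)=\sum\alpha_nq^{\binom n2}t^n$, and $\hat y=uv$ is taken to
\begin{equation}\label{Borel2}
 B_q(t)=\sum_{m\ge0}d_mq^{\binom m2}t^m\,\frac{A(q^{m-1}t)}{1+q^{m+1}t}.
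\end{equation}
Expanding $A$ gives \eqref{Borel}. By \eqref{MD}, that series converges locally uniformly away from the points $-q^{-m-1}$, so the formal identity is an analytic one.
\end{proof}

\section{The discrete \texorpdfstring{$q$}{q}-Laplace transform}\label{S:discrete}

In this section, $\lambda$ is any non-zero complex number outside $-q^\Z\cup-zq^\Z$, and
\[
 \delta(\lambda)=\inf_{j\in\Z}\left|1+q^j\lambda\right|.
\]

\begin{lemma}\label{L:estimate}
The series for $y_\lambda(z)$ converges absolutely, and
\begin{equation}\label{key}
 \left|R_{N,\lambda}(z)\right|\le\frac{1}{\delta(\lambda)}\,
 \frac{\theta_q(|\lambda/z|)}{|\theta_q(\lambda/z)|}\,\Phi_N(z).
\end{equation}
\end{lemma}

\begin{proof}
Put $s=\lambda/z$. For integers $k\ge0$, equations \eqref{theta} and \eqref{shift} give
\begin{equation}\label{moments}
 \sum_{n\in\Z}\frac{(q^n\lambda)^k}{\theta_q(q^ns)}=\lambda^k\frac{\theta_q(q^ks)}{\theta_q(s)}=q^{-\binom k2}z^k,\qquad
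 \sum_{n\in\Z}\frac{|q^n\lambda|^k}{|\theta_q(q^ns)|}=\frac{\theta_q(|s|)}{|\theta_q(s)|}\,q^{-\binom k2}|z|^k.
\end{equation}
Let $T_N$ consist of the terms of degree less than $N$ in the Taylor series of $B_q$. By the first identity, $R_{N,\lambda}$ is the discrete transform of $B_q-T_N$.

Write $k=k(\ell)=\max(\ell,N)$. By the geometric series, subtracting $T_N$ multiplies the $(\ell,m)$ term of \eqref{Borel} by $(-q^{m+1}t)^{k-\ell}$. Since $q^m\le1$, it follows from \eqref{MD} that
\[
 \left|B_q(t)-T_N(t)\right|\le\frac M{\delta(\lambda)}\sum_{\ell\ge0}D^\ell q^{\frac12\ell(\ell-5)}|qt|^k,
 \qquad t\in\lambda q^\Z.
\]
The second identity in \eqref{moments} now yields
\begin{equation}\label{absolute}
 \sum_{n\in\Z}\left|\frac{(B_q-T_N)(q^n\lambda)}{\theta_q(q^ns)}\right|
 \le\frac{M\,\theta_q(|s|)}{\delta(\lambda)|\theta_q(s)|}
 \sum_{\ell\ge0}D^\ell q^{\frac12\ell(\ell-5)-\frac12k(k-3)}|z|^k.
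\end{equation}
In the last sum, the terms with $\ell\ge N$ form the geometric series $\sum_{\ell\ge N}(D|z|/q)^\ell$. The others add up to
\[
 q^{-\frac12N(N-3)}|z|^N\sum_{\ell<N}q^{\binom\ell2}\left(Dq^{-2}\right)^\ell
 \le q^{-\frac12N(N-3)}|z|^N\qpr{-Dq^{-2}}{q},
\]
as one sees by multiplying out the product. This proves \eqref{key}.
\end{proof}

\begin{lemma}\label{L:elliptic}
The function $y_\lambda(z)$ is holomorphic in $\lambda$ and $z$, and $y_{q\lambda}=y_\lambda$. If $z\notin q^\Z$, then its singularities in $\lambda$ are at most simple poles, and
\begin{equation}\label{reflect}
 y_\lambda(z)=y_{z/\lambda}(z).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{absolute} with $N=0$, the partial sums are locally uniformly bounded, so their limit is holomorphic. Periodicity is a shift of the summation index. If $z\notin q^\Z$, the sets $-q^\Z$ and $-zq^\Z$ are disjoint, and \eqref{key} allows at most simple poles on them.

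Thus $F(w)=y_{\exp w}(z)$ is elliptic, with periods $2\pi\iunit$ and $h$, and its only possible poles modulo periods are $\pi\iunit$ and $\ln z-\pi\iunit$. The two residues add up to zero. The reflection $w\mapsto\ln z-w$ exchanges the two points and changes the sign of residues. So $F(w)-F(\ln z-w)$ has no poles, and is constant by Liouville's theorem. It changes sign under the reflection, and therefore vanishes.
\end{proof}

\section{Error bounds}\label{S:bounds}

\begin{theorem}\label{T:main}
Assume \eqref{MD}, and let $N\ge0$, $0<|z|<q/D$, $\xi=|\arg z|<\pi$ and $\lambda>0$. Then, for $e=E,\theta,\lambda$,
\begin{equation}\label{bound}
 \left|R_{N,e}(z)\right|\le CM|z|^N\left(q^{-\frac12N(N-3)}\qpr{-Dq^{-2}}{q}+\frac{(D/q)^N}{1-|z|D/q}\right).
\end{equation}
Here $C=1$ if $\xi\le\frac12\pi$. If $\zeta=\xi-\frac12\pi>0$, then
\[
 C=\begin{cases}
 \exp\left(\frac{-\zeta^2}{2\ln q}\right),&e=E,\\[3pt]
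 \left(1+\sqrt{\qhat}\right)\exp\left(\frac{-\zeta^2}{2\ln q}\right),&e=\theta,\\[3pt]
 1/\sin\xi,&e=\lambda.
 \end{cases}
\]
\end{theorem}

In view of \eqref{improve}, this contains \cite[Theorem~7.1]{MO2026}. The proof consists of choosing the parameter in \eqref{key} well. Note that $\delta(\lambda)$ is at least the distance from $-1$ to the ray through $\lambda$.

\begin{proof}
\emph{The discrete case.} If $z>0$, then \eqref{key} is already the claim. Otherwise, by \eqref{reflect}, we may apply \eqref{key} with $z/\lambda$ in place of $\lambda$. The theta quotient is then evaluated at $1/\lambda>0$ and equals $1$. Moreover, $\delta(z/\lambda)\ge1$ for $\xi\le\frac12\pi$, and $\delta(z/\lambda)\ge\sin\xi$ for $\xi>\frac12\pi$.

\emph{The continuous cases.} In the integral \eqref{sums}, put $t=q^{n+x}$ with $n\in\Z$ and $0\le x<1$. Since $\kappa_e=\P_e/(h\theta_q)$ and $\P_e$ is $q$-periodic,
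\begin{equation}\label{average}
 y_e(z)=\int_0^1y_\lambda(z)\,\P_e(\lambda/z)\,\intd x,\qquad\lambda=q^x,
\end{equation}
with absolute convergence guaranteed by \eqref{absolute}. By \eqref{mean}, the same formula holds with $R_{N,e}$ and $R_{N,\lambda}$ in place of $y_e$ and $y_\lambda$.

The integrand has period $1$ in $x$, and is holomorphic where $|\arg\lambda|<\pi$ and $|\arg\lambda-\arg z|<\pi$. By Cauchy's theorem, we may therefore take $\lambda=q^x\expe^{\iunit\phi}$, where $\phi$ is the point of $[-\frac12\pi,\frac12\pi]$ closest to $\arg z$. Then $\delta(\lambda)\ge1$ and $\lambda/z=r\expe^{\iunit\psi}$, with $r=q^x/|z|$ and $|\psi|=\max(0,\xi-\frac12\pi)$. From \eqref{key} and \eqref{mean}, we obtain
\[
 \left|R_{N,e}(z)\right|\le\Phi_N(z)\int_0^1\frac{|\kappa_e(r\expe^{\iunit\psi})|}{\kappa_e(r)}\,\P_e(r)\,\intd x
 \le\Phi_N(z)\,\sup_{r>0}\frac{|\kappa_e(r\expe^{\iunit\psi})|}{\kappa_e(r)}.
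\]
The last quotient is $1$ when $\psi=0$. For $e=E$, it equals $\expe^{\psi^2/(2h)}$, by the definition of $\kappa_E$. For $e=\theta$, we have $\kappa_\theta=\kappa_E/\P_E$, and Lemma~\ref{L:theta} shows that the quotient is at most $(1+\sqrt{\qhat})\expe^{\psi^2/(2h)}$.
\end{proof}

The same argument gives the sectors of validity found in \cite{MO2026}. For $e=E$, the zeros of $\P_E(\lambda/z)$ cancel the poles of $y_\lambda$ on $-zq^\Z$. Hence \eqref{average} and \eqref{bound} hold on every Riemann sheet. For $e=\theta$, the choice $\phi=\frac12\arg z$ continues \eqref{average} to $|\arg z|<2\pi$, and \eqref{key} gives $R_{N,\theta}=\mathcal O(z^N)$ on closed subsectors. For complex $\lambda$, \eqref{key} gives $R_{N,\lambda}=\mathcal O(z^N)$ on closed subsectors of $|\arg(z/\lambda)|<\pi$.

\section{The differences and the Stokes multiplier}\label{S:diff}

Let $|\arg z|<\pi$ and $z\notin q^\Z$. By \eqref{shift}, $q^{\binom m2}t^m/\theta_q(t/z)=z^m/\theta_q(q^mt/z)$. We transform \eqref{Borel2} term by term, as the proof of Lemma~\ref{L:estimate} permits, and put $\tau=q^{m+1}t$:
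\[
 y_\lambda(z)=u(z)\sum_{\tau\in\lambda q^\Z}\frac{A(\tau q^{-2})}{(1+\tau)\,\theta_q\left(\tau/(qz)\right)}.
\]
Expanding $A$ gives the exact resummation of \cite[\S7]{MO2026}. Only the term $\tau=\lambda$ is singular at $\lambda=-1$. In the variable $\ln\lambda$, its residue is $-S(z)$, where
\[
 S(z)=\frac{K(q)u(z)}{\theta_q(-q^2z)},\qquad
 K(q)=A(-q^{-2})=\sum_{n\ge0}(-1)^n\alpha_nq^{\frac12n(n-5)}.
\]

Put $\Lambda(t)=t\P_E'(t)/\P_E(t)$ and
\[
 P_q^{(d)}(z;\lambda)=\Lambda(\lambda)-\Lambda(\lambda/z)
 =\frac{\lambda\theta_q'(\lambda)}{\theta_q(\lambda)}-\frac{\lambda\theta_q'(\lambda/z)}{z\theta_q(\lambda/z)}+\frac{\ln z}{\ln q}.
\]
This is elliptic in $\ln\lambda$, with residue $1$ at $\lambda=-1$ and one further simple pole, at $\lambda=-z$. Hence $y_\lambda+SP_q^{(d)}$ has at most one simple pole per period, and so does not depend on $\lambda$. Differentiating \eqref{logP} gives
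\begin{equation}\label{Lambda}
 \Lambda(q^x)=\frac{-2\pi}{\ln q}\sum_{n\ge1}\frac{\sin(2\pi nx)}{\sinh(n\ln\qhat)},\qquad|\Im x|<\pi/h.
\end{equation}
Thus $P_q^{(d)}(z;q^x)$ has mean zero over $0\le x\le1$, and \eqref{average} identifies the constant as $y_\theta$:
\begin{equation}\label{diff}
 y_\theta(z)-y_\lambda(z)=S(z)P_q^{(d)}(z;\lambda).
\end{equation}
Next, average \eqref{diff} against $\P_E(\lambda/z)$. The term $\Lambda(\lambda/z)$ contributes the integral of the derivative of a periodic function, which is zero. The term $\Lambda(\lambda)$ is evaluated by \eqref{Jacobi} and \eqref{Lambda}, and we find
\[
 y_\theta(z)-y_E(z)=S(z)\,\frac{-2\pi}{\ln q}\sum_{n\ge1}(-1)^n\qhat^{n^2}\,
 \frac{\sin\left(2\pi n\ln z/\ln q\right)}{\sinh(n\ln\qhat)}.
\]

Finally, analytic continuation gives
\[
 y_e(z)-y_e\left(z\expe^{2\pi\iunit}\right)=2\pi\iunit\,K(q)\,\kappa_e\left(\expe^{\pi\iunit}q^2z\right)u(z),\qquad e=E,\theta.
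\]
For $e=\theta$, this follows from \eqref{diff}, whose right-hand side is multi-valued only through $\ln z$. For $e=E$, replacing $z$ by $z\expe^{2\pi\iunit}$ in \eqref{average} amounts to moving the path from $\arg\lambda=0$ to $\arg\lambda=-2\pi$. One pole per period is crossed, at $\lambda=\expe^{-\pi\iunit}$. The left-hand side therefore equals $2\pi\iunit h^{-1}S(z)\P_E(\expe^{-\pi\iunit}/z)$, and $\P_E(\expe^{-\pi\iunit}/z)=\P_E(\expe^{\pi\iunit}q^2z)$ by \eqref{Jacobi}.

\appendix

\section{A theta function inequality}\label{App}

\begin{lemma}\label{L:theta}
For $r>0$ and $|\psi|\le\frac12\pi$, we have $\P_E(r)\le\left(1+\sqrt{\qhat}\right)\left|\P_E(r\expe^{\iunit\psi})\right|$.
\end{lemma}

\begin{proof}
The triple product with base $\qhat^2$ turns \eqref{Jacobi} into
\[
 \P_E(q^x)=\qpr{\qhat^2}{\qhat^2}\qpr{\qhat\expe^{2\pi\iunit x}}{\qhat^2}\qpr{\qhat\expe^{-2\pi\iunit x}}{\qhat^2}.
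\]
Taking logarithms gives the known expansion (compare \cite{JO,MO2025})
\begin{equation}\label{logP}
 \ln\P_E(q^x)=\ln\qpr{\qhat^2}{\qhat^2}-\sum_{n\ge1}\frac{2\qhat^n\cos(2\pi nx)}{n\left(1-\qhat^{2n}\right)},\qquad|\Im x|<\pi/h.
\end{equation}
Write $r=q^x$ with $x$ real, and $p=\sqrt{\qhat}=\expe^{-\pi^2/h}$. Then $r\expe^{\iunit\psi}=q^{x-\iunit\psi/h}$ and
\[
 0\le2\cosh(2\pi n\psi/h)-2\le p^{-n}\left(1-p^n\right)^2.
\]
Taking real parts in \eqref{logP}, we conclude that
\begin{align*}
 \ln\frac{\P_E(r)}{|\P_E(r\expe^{\iunit\psi})|}
 &=\sum_{n\ge1}\frac{p^{2n}\left(2\cosh(2\pi n\psi/h)-2\right)\cos(2\pi nx)}{n\left(1-p^{4n}\right)}\\
 &\le\sum_{n\ge1}\frac{p^n\left(1-p^n\right)^2}{n\left(1-p^{4n}\right)}
 \le\sum_{n\ge1}\frac{p^n-p^{2n}}n=\ln(1+p).\qedhere
\end{align*}
\end{proof}

\end{document}
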